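# Collective $1/f^{3/2}$ fluctuation by diffusion across the separatrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamaguchi and Kaneko observed a $1/f^\nu$ spectrum of the magnetization in the Hamiltonian mean-field model, attributed it to pseudo-Casimir invariants, and left the exponent open. We determine it in the ordered phase. At every temperature below the critical one, the spectrum is $\mathcal A\,(N\omega)^{-3/2}(\ln N\omega)^{-7/2}$ with an explicit amplitude. We prove this from the $N$-body Hamiltonian equations, without kinetic closure, for frequencies between $(\ln N)^{-2}$ and $(\ln N)^{-1}$. We also derive the same law, with the same amplitude, from the Lenard–Balescu equation, which extends it to $N\omega\gg1$. The law is produced by particles diffusing across the separatrix. In the disordered phase, which has the same invariants but no separatrix, the spectrum in the logarithmic window is proved to be flat.

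***Introduction:*** Collective variables of long-range Hamiltonian systems fluctuate on times much longer than the period of a typical particle. Yamaguchi and Kaneko [1] found numerically that the power spectrum behaves as $1/f^\nu$ down to a frequency of order $1/N$. They traced this to the Casimir invariants of the Vlasov equation, which $N$ particles conserve only approximately. Their argument accounts for the cutoff, and they posed the calculation of $\nu$ as an open problem.

To our knowledge the problem has remained open. The recent phenomenological theory of critical fluctuations [2] does not explain the $1/f$-like spectrum, as its authors note. The central limit theorem around the Vlasov limit [3] holds on fixed time intervals. The derivations of collisional corrections in [4,5] and the kinetic theory of fluctuations in [6] concern homogeneous backgrounds. In the ordered phase, action diffusion coefficients are known [7,8], but Ref. [7] excludes the neighborhood of the separatrix, where perturbation theory is in doubt. Ginelli *et al.* [9] showed that this neighborhood controls the largest Lyapunov exponent.

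This article shows that the same neighborhood determines the spectrum. Two older observations are related. Diffusion across a sharp boundary gives an $f^{-3/2}$ law [10], and energy diffusion of a weakly damped oscillator gives a zero-frequency peak [11]. In those works the randomness is put into the model. Here the particles generate it themselves, and the main task is to derive it. We do so with the separatrix map [12].

***Model:*** The Hamiltonian mean-field (HMF) model is

$$H=\sum_{j=1}^N\frac{p_j^2}{2}+\frac1{2N}\sum_{j,k=1}^N[1-\cos(q_j-q_k)].\tag{1}$$

Its magnetization is $\boldsymbol M=N^{-1}\sum_j\boldsymbol e(q_j)=M(\cos\phi,\sin\phi)$, where $\boldsymbol e=(e_x,e_y)=(\cos q,\sin q)$. Initial data are drawn from the canonical measure at temperature $T=1/\beta$, and the evolution is purely Hamiltonian. The power spectrum, understood as a measure, is defined by

$$\mathrm{Cov}\big(M^2(t),M^2(0)\big)=\int S_N(\omega)e^{-i\omega t}\frac{d\omega}{2\pi},\qquad\omega=2\pi f .$$

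For $T<T_c=1/2$, let $m>0$ solve $m=I_1(\beta m)/I_0(\beta m)$, and put $\lambda=\sqrt m$. The one-particle energy and equilibrium density at $z=(q,p)$ are

$$h=\frac{p^2}2-m(1+\cos q),\qquad F=F_se^{-\beta h},\qquad F_s=\frac{e^{-\beta m}}{(2\pi)^{3/2}\sqrt T\,I_0(\beta m)}.\tag{2}$$

The separatrix is $h=0$. We write $z_t^0$ for the flow of $h$, a bar for the orbit average, $\langle\cdot\rangle$ for the average over $F$, and $\hat G(\omega)=\int Ge^{i\omega t}dt$. For $a=x,y$, define

$$G_a(t)=\langle e_a(z)e_a(z_t^0)\rangle-\langle\bar e_a^{\,2}\rangle,\qquad K_a=-\beta\dot G_a,\qquad D_a(\omega)=1-\int_0^\infty K_ae^{i\omega t}dt.\tag{3}$$

The $D_a$ are the dielectric functions, and $D_0:=D_x(0)>0$ (see Appendix A).

***Theory and results:*** Introduce the positive constants

$$\sigma^2=\frac{2\pi}{m^2}\int_{-\infty}^\infty\omega^4\left[\frac{\hat G_x}{|D_x|^2\sinh^2\frac{\pi\omega}{2\lambda}}+\frac{\hat G_y}{|D_y|^2\cosh^2\frac{\pi\omega}{2\lambda}}\right]d\omega,\qquad \mathcal A=\frac{2^{19/2}\pi^2m^{7/4}F_s\,\sigma}{D_0^2},\tag{4}$$

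and the spectrum

$$S_*(\omega)=\frac{\mathcal A}{(N\omega)^{3/2}\,(\ln N\omega)^{7/2}}.\tag{5}$$

Below, $\sim$ means that the ratio tends to one.

**Theorem 1 (Hamiltonian dynamics).** Fix $0<\gamma<1/2$ and $r>1$, and let

$$(\ln N)^{-2+\gamma}\le\omega_N\le(\ln N)^{-1-\gamma}.\tag{6}$$

(a) For every $0<T<T_c$, as $N\to\infty$,

$$\int_{\omega_N}^{r\omega_N}S_N\,d\omega\sim\int_{\omega_N}^{r\omega_N}S_*\,d\omega.\tag{7}$$

(b) The spectrum of the one-particle variable $\cos(q_1-\phi)$ obeys (7) with $S_*$ multiplied by $ND_0^2/4m^2$.

(c) For $T>T_c$, where $m=0$, Eq. (7) holds with $S_*$ replaced by the constant $4N^{-2}\int\hat G_x^2|D_x|^{-4}d\omega/2\pi$.

The proof occupies Appendices A–G. The window (6) contains an unbounded number of decades. Linear Vlasov theory gives a power smaller than every power of $1/N$ there in the ordered phase, so (5) is the leading term and comes entirely from finite $N$.

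**Theorem 2 (kinetic equation).** For $0<T<T_c$, the spectrum given by the linearized inhomogeneous Lenard–Balescu equation and the fluctuation-dissipation theorem is a function $\Sigma(N\omega)$ of $N\omega$ alone. As $w\to\infty$,

$$\Sigma(w)\sim\mathcal A\,w^{-3/2}(\ln w)^{-7/2}.\tag{8}$$

The kinetic model is specified and solved asymptotically in Appendix H. That calculation does not use Theorem 1, so the equality of the two amplitudes is a check on both.

A rough estimate, not used in the proofs, explains the exponents. Near the separatrix the orbit average of $1+\cos q$ is $4/\ln(32m/|h|)$, which has a cusp. A particle there passes the bottom of the well at intervals of order $\ln N$, and each passage changes its energy by about $\sigma/\sqrt N$. In a time $t$ its energy spreads over $\delta\approx\sqrt{t/(N\ln N)}$.

A fraction $\delta\ln N$ of the particles lies within $\delta$ of the separatrix, and each changes its mean $\cos q$ by about $(\ln N)^{-2}$. The mean square change of $M$ is therefore of order $N^{-3/2}t^{1/2}(\ln N)^{-7/2}$, which corresponds to (5).

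***Summary and discussions:*** The collective fluctuation in the ordered phase has $\nu=3/2$, up to a determined logarithmic factor. The dependence on $N\omega$ alone gives the cutoff of order $1/N$ seen in [1]. The slopes $1.23$ and $1.45$ fitted there at $T=0.45$ move toward $3/2$ with increasing $N$. This is not a quantitative test, since corrections to (5) are expected to decay only logarithmically.

Theorem 1 also refines the scenario of [1] in two ways. By (c), pseudo-Casimir invariants alone do not produce a power law in the window (6). By (b), a single particle carries the same power law, with a small amplitude, when its angle is measured from the magnetization. Collective effects enter through $\sigma$ and $D_0$.

The derivation from Hamilton's equations is limited to (6), because chaos near the separatrix amplifies errors at each passage. At lower frequencies the result rests on the Lenard–Balescu equation, whose validity up to times of order $N$ is not proved here. We have not treated the critical point, distance-dependent couplings, or the smaller slopes reported in [1] for the disordered phase and the Fermi–Pasta–Ulam–Tsingou model. We conjecture that (5) holds, with a different amplitude, for other one-dimensional mean fields with a hyperbolic point.

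## Appendix A: Dielectric functions

Define $G_p,K_p$ as in (3) with $e_p=p$, and put $\tilde K_a=\int_0^\infty K_ae^{i\omega t}dt$. We use the following case of Theorem 2.2 of [13]. For Schwartz functions $\varphi_1,\varphi_2$ on the cylinder,

$$\int\varphi_1(z)\varphi_2(z_t^0)\,dz-\int\bar\varphi_1\bar\varphi_2\,dz=O(t^{-2}),$$

and the bound is $O(t^{-3})$ if both gradients vanish at $z=0$.

Attaching $F^{1/2}$ to each observable gives $G_a,\dot G_a,\ddot G_a=O(t^{-2})$ and $G_x,\dot G_x=O(t^{-3})$. Hence $\hat G_a$ and $\tilde K_a$ belong to the Sobolev space $H^1(\mathbb R)$, and $\tilde K_x\in H^2(\mathbb R)$.

For $\mathrm{Im}\,\omega>0$,

$$\tilde K_a(\omega)=\beta\int\frac{u^2\hat G_a(u)}{u^2-\omega^2}\frac{du}{2\pi}.$$

This is real only for imaginary $\omega$, where it is less than $\beta G_a(0)$. On the real axis, $\mathrm{Im}\,\tilde K_a=\beta\omega\hat G_a/2$. This is nonzero for $\omega\ne0$, because rotating orbits realize every frequency with a nonzero first harmonic [see (H3)].

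Strict concavity of $I_1/I_0$ gives $\beta G_x(0)\le\beta\,\mathrm{Var}(\cos q)<1$. Integration by parts gives $\beta G_y(0)=1$. Since $m\sin q=-\dot p$, it follows that

$$D_y=-\omega^2\tilde K_p/m^2,\qquad\tilde K_p(0)=\beta G_p(0)>0.\tag{A1}$$

Thus, in the closed upper half-plane, $D_x$ has no zero and $D_y$ has only a double zero at the origin. In particular $|D_a|^{-1}\le C(1+|\omega|^{-2})$.

Consider $u(t)-\int_0^tK_a(t-s)u(s)ds=v(t)$ on $[0,R]$, with $R\ge1$. Plancherel's theorem on $\mathrm{Im}\,\omega=1/R$ bounds $u$ in $L^2$. Inserting that bound into the equation gives

$$\sup|u|\le CR^3\sup|v|.\tag{A2}$$

## Appendix B: Reduction to one particle in a given field

**Notation.** Put $L=\ln N$, $\varepsilon=N^{-1/2}$, $\tau=1/\omega_N$, $t_c=\tau L^{\gamma/2}$ and $I=[-L^6,L^6]$. The symbol $O^*$ hides powers of $L$, and $O(L^{-\infty})$ means smaller than every negative power of $L$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-\infty})$.

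We write $\|\cdot\|$ for the norm of $L^2(F)$. The *layer* is $\mathcal L=\{|h|\le\varepsilon L^B\}$, where $B$ is a large constant chosen last. Exponents denoted by $C$ do not depend on $B$.

**Initial data.** By the Hubbard–Stratonovich identity, the canonical measure is a mixture of product measures with density $F_b\propto e^{-\beta(p^2/2-\boldsymbol b\cdot\boldsymbol e)}$. Rotate so that $\boldsymbol b=(b,0)$. The density of $b$ is proportional to $b\exp N[\ln I_0(\beta b)-\beta b^2/2]$. The exponent has a unique, nondegenerate maximum at $m$. Hence $b=m+\varepsilon\zeta$ with $|\zeta|\le L$ w.o.p., and all estimates below are uniform in such $\zeta$. For the initial points $z_j$, define

$$\mathbb G[\varphi]=\varepsilon\sum_j\Big(\varphi(z_j)-\int\varphi F_b\,dz\Big).$$

Write $\boldsymbol M(t)=(m,0)+\varepsilon\xi(t)$. By stationarity, $\dot\xi(t)$ is, given the positions at time $t$, a centered Gaussian of bounded variance. Jensen's inequality gives $\mathbb E\exp[c(|I|^{-1}\int_I|\dot\xi|)^2]\le C$. With Hoeffding's inequality at $t=0$ and $|\dot p_j|\le1$, we obtain w.o.p. $|\xi|\le CL^7$ and $|p_j|\le2L^6$ on $I$.

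Call a measurable field $\xi$ *admissible* if $|\xi|\le L^8$ on $I$. Let $z_t^\xi$ be the one-particle flow in this prescribed field. It preserves area and changes the energy by

$$W_t=\varepsilon\int_0^t\xi(s)\cdot\dot{\boldsymbol e}(z_s^\xi)\,ds,\qquad|W_t|\le\varepsilon L^C(1+|p|),$$

where $\dot{\boldsymbol e}(z)=p(-\sin q,\cos q)$.

**Deviation from the pendulum.** For admissible $\xi$ and $t\in I$,

$$\mathrm{dist}(z_t^\xi,z_t^0)\le L^C\Delta(z),\qquad\Delta=\min(1,\varepsilon+\varepsilon/|h|).\tag{B1}$$

To see this, let $V$ be the pendulum vector field and write a tangent vector as $\alpha V+\alpha'\nabla h/|V|^2$. Under the linearized flow, $\alpha'$ is constant and $|\dot\alpha|\le C|\alpha'|/|V|^2$. On each orbit, $\max|V|^2/\min|V|^2\le C/\min(1,|h|)$. Therefore

$$|\partial z_t^0/\partial z|\le C(1+|t|)/\min(1,|h|).$$

Nonlinear variation of constants now proves (B1) when $|h|\ge\varepsilon L^C$, since $h$ then stays comparable to its initial value. For smaller $|h|$ the bound is trivial.

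The density of states diverges only logarithmically at $h=0$. Consequently

$$\langle(1+|p|)\Delta\rangle\le\varepsilon L^C,\qquad\langle\Delta^21_{|h|>\varepsilon L^B/2}\rangle\le\varepsilon L^{C-B}.\tag{B2}$$

**Covering the possible fields.** We use a standard covering argument to handle the dependence of $\xi$ on the $z_j$. When $|p_j|\le2L^6$, Picard iteration in the maximum norm continues all $q_j(t)$ to complex time discs of radius $cL^{-6}$, with $|\mathrm{Im}\,q_j|\le1$. Thus $\boldsymbol M$ is analytic and bounded on these discs.

Take piecewise Taylor polynomials of degree $\lceil L^7\rceil$ with rounded coefficients. They form a deterministic set $\mathcal N$ of admissible fields, with $\ln|\mathcal N|\le L^C$, which w.o.p. approximates the true field within $e^{-cL^7}$. Gronwall's factor is only $e^{CL^6}$, so replacing the true field by its approximant changes every orbit by $O(N^{-\infty})$.

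For any deterministic family of $e^{L^C}$ uniformly bounded functions, Bernstein's inequality and a union bound give, w.o.p.,

$$|\mathbb G[\varphi]|\le L^{C}(\|\varphi\|+\varepsilon)\quad\text{for all members }\varphi.\tag{B3}$$

We may therefore apply (B3) to functions depending on the true field, on elements of $\mathcal N$, and on $t\in I$. For the last dependence, use a time grid of mesh $N^{-2}$.

**Self-consistency.** Exactly, $\boldsymbol M(t)=\int\boldsymbol e(z_t^\xi)F_b\,dz+\varepsilon\mathbb G[\boldsymbol e(z_t^\xi)]$. Area preservation gives $\int\boldsymbol e(z_t^\xi)F(z_t^\xi)dz=(m,0)$. Moreover,

$$F(z)-F(z_t^\xi)=F(z)\big[\beta W_t+O(W_t^2e^{\beta|W_t|})\big],\qquad F_b=F\big[1+\varepsilon\beta\zeta(\cos q-m)+O^*(\varepsilon^2)\big].$$

In the first-order terms we replace $z^\xi$ by $z^0$, at a cost $O^*(\varepsilon^2)$ by (B1) and (B2). Mixed $xy$ terms vanish by the symmetry $z\to-z$. With $c_0=\langle\bar e_x^{\,2}\rangle-m^2$, we obtain on $I$

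$$\xi_a(t)-\int_0^tK_a(t-s)\xi_a(s)ds=\delta_{ax}\beta\zeta[G_x(t)+c_0]+\mathbb G[e_a(z_t^\xi)]+O^*(\varepsilon).\tag{B4}$$

**Filtering.** Let $\hat\chi\ne0$ be a real, even Gevrey bump function, compactly supported away from zero, such that $\chi$ and its derivatives decay as $e^{-c\sqrt{|s|}}$. Put

$$g(t)=\tau^{-1}\chi\Big(\frac{t-t_c}\tau\Big),\qquad\tilde g(s)=\int_s^\infty g(t)K_x(t-s)dt,\qquad X=\int(g-\tilde g)M^2dt.$$

The transform of $g-\tilde g$ is $\hat g(\omega)D_x(-\omega)$. Hence

$$\mathbb EX^2\sim D_0^2\int|\hat g|^2S_N\frac{d\omega}{2\pi}.\tag{B5}$$

Only orbits of period at least $c\tau$ have nonzero frequencies in the support of $\hat g$, and these orbits have $|h|\le e^{-c\tau}$. Thus $\int_{\mathbb R}g(t)G_x(t-s)dt$ and $\int_{\mathbb R}g(t)K_x(t-s)dt$ are $O(e^{-c\tau})=O(N^{-\infty})$, uniformly in $s$. Together with the decay of $g$ and $K_x$, this also shows that $g$ and $\tilde g$ have mass $O(N^{-\infty})$ outside $I$.

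Multiply the $x$ component of (B4) by $g$ and integrate over $I$. By the preceding bounds, the $\zeta$ term drops out and the left side becomes $\int_I(g-\tilde g)\xi_x\,dt$, up to $O(N^{-\infty})$. Since $M^2=m^2+2m\varepsilon\xi_x+O^*(\varepsilon^2)$, w.o.p.

$$X=2m\varepsilon\{\mathbb G[Y^\xi]+O^*(\varepsilon)\},\qquad Y^\xi(z)=\int_Ig(t)(1+\cos q_t^\xi)\,dt.\tag{B6}$$

Unperturbed orbits with $|h|\ge\varepsilon$ have period $O(L)$, so $Y^0=O(N^{-\infty})$ on them. By (B1),

$$|Y^\xi|\le L^C\Delta.\tag{B7}$$

## Appendix C: Separatrix map

On the separatrix, $\cos(q/2)=\operatorname{sech}\lambda t$. There $\dot e_x=\psi_x$ and $\dot e_y=\pm\psi_y$, where

$$\psi_x=\frac d{dt}\big(2\operatorname{sech}^2\lambda t\big),\qquad\psi_y=\frac d{dt}\big(2\operatorname{sech}\lambda t\,\tanh\lambda t\big).$$

Define the kick and the flight time by

$$\kappa_\pm(t)=\int_0^{L^6}[\psi_x(s-t)\xi_x(s)\pm\psi_y(s-t)\xi_y(s)]\,ds,\qquad\theta(x)=\frac1\lambda\ln\frac{32m}{\varepsilon[x]},$$

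where $[x]$ is $|x|$ clipped to $[L^{-B},2L^B]$. Thus $\theta=\Theta+O(\ln L)$, with $\Theta=L/2\lambda$. The separatrix map is the invertible recursion

$$t_{k+1}=t_k+\theta(x_k),\qquad\varsigma_{k+1}=\varsigma_k\operatorname{sgn}x_k,\qquad x_{k+1}=x_k+\kappa_{\varsigma_{k+1}}(t_{k+1}).\tag{C1}$$

It describes a passage through $q=0$ at time $t_k$, in direction $\varsigma_k$, followed by a flight with energy $\varepsilon x_k$.

Put $g_1=g*2\operatorname{sech}^2(\lambda\,\cdot)$, $n_*=\lfloor t_c/2\Theta\rfloor$, and

$$Z=\sum_{|k|\le n_*}g_1(t_k),\qquad\mathcal V[\xi]=F_s\varepsilon\sum_{\varsigma_0=\pm}\int_{L^{-B}\le|x_0|\le L^B}dx_0\int_{t_c-\theta(x_0)}^{t_c}Z^2\,dt_0.\tag{C2}$$

**Lemma 1.** Let $\xi$ be admissible and $|\xi-\tilde\xi|\le N^{-1/200}$ on $[0,L^6]$. Then

$$\|1_{\mathcal L}Y^\xi\|^2=\mathcal V[\tilde\xi]+O(\varepsilon L^{C-B}).\tag{C3}$$

If $\tilde\xi$ is also admissible, then

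$$\|Y^\xi-1_{\mathcal L}Y^{\tilde\xi}\|^2\le\varepsilon L^{C-B}.\tag{C4}$$

*Proof.* Consider an orbit with $|h|=O^*(\varepsilon)$. Put $x=h/\varepsilon$, $w=|\cos(q/2)|$ and $w_0=\varepsilon^{1/4}$.

Where $w\ge w_0$, we have $|p|=2\lambda w[1+O^*(\varepsilon^{1/2})]$. The orbit therefore follows the separatrix with a time shift $O^*(\varepsilon^{1/2})$. Crossing this region takes $\lambda^{-1}\ln(4/w_0^2)+O^*(\varepsilon^{1/2})$ and changes $x$ by $\kappa_\pm(t_k)+O^*(\varepsilon^{1/4})$.

Where $w\le w_0$, we have $|p|\le Cw_0$, so $x$ is constant up to $O^*(\varepsilon^{1/4})$. With $u=q-\pi$ and $v_\pm=p\pm2\lambda\sin(u/2)$,

$$v_+v_-=2h,\qquad\dot v_+=\lambda\cos(u/2)\,v_++O^*(\varepsilon).$$

A complete stay in this region lasts longer than one time unit. If $|x|\ge L^{-B}$, then $|v_+|\ge c\varepsilon^{3/4}L^{-B}$, so $d\ln|v_+|/dt=\lambda+O^*(\varepsilon^{1/4})$. During the stay, $|v_+|$ grows from $|h|/(2\lambda w_0)$ to $4\lambda w_0$, with relative errors $O^*(\varepsilon^{1/4})$. The sign of $v_+$ is the exit direction. Adding the two durations gives $\theta(x)$.

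Call an orbit *exceptional* if $|h|<3\varepsilon L^{-B}$ at some integer time in $I$. By area preservation, such orbits have measure at most $\varepsilon L^{C-B}$. They are harmless because $Y$ and $Z$ are bounded.

Every other orbit in the layer has $|x_k|\ge2L^{-B}$ and satisfies (C1) with errors $O^*(\varepsilon^{1/4})$ per step. The same estimates cover the incomplete first step after $t=0$. Along such an orbit,

$$1+\cos q_t=\sum_k2\operatorname{sech}^2\lambda(t-t_k)+O^*(\varepsilon^{1/4}).$$

Because $t_c/\tau=L^{\gamma/2}$, times with $|t-t_c|>t_c/3$ contribute only $O(L^{-\infty})$ to $Y$ or $Z$.

Each step of (C1), forward or backward, multiplies small errors by at most $L^{B+C}$. There are $O(L^{1-\gamma/2})$ steps in $[0,2t_c]$, so the total amplification is $N^{o(1)}$. All accumulated errors remain $O(N^{-c})$, and the signs $\varsigma_k$ agree. Hence $Y^\xi-Y^{\tilde\xi}=O(L^{-\infty})$ on points of the layer that are exceptional for neither field. Outside the layer we use (B2) and (B7). This proves (C4).

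For (C3), label an orbit by its last passage $t_0$ before $t_c$. The flux measure through $q=0$ is $dh\,dt_0$. Define $x_0$ as $h/\varepsilon$ at that passage plus the remaining part of the kick, which depends only on $t_0$ and $\varsigma_0$. The measure is then $\varepsilon\,dx_0\,dt_0$.

The range of $t_0$ is that in (C2), up to $O^*(\varepsilon^{1/4})$, and $F=F_s[1+O^*(\varepsilon)]$. Replacing $\mathcal L$ by $|x_0|\le L^B$ affects only orbits covered by the second bound in (B2). Finally, iteration from $t_0$ in both directions gives $Y^\xi=Z+O(L^{-\infty})$ off the exceptional set. ∎

## Appendix D: Decoupling the layer from the field

Solve the linear equation (B4) on $[0,L^6]$, dropping its error term and replacing $\mathbb G[e_a(z_t^\xi)]$ by $\mathbb G[1_{\mathcal L^c}e_a(z_t^0)]$. Let $\xi'\in\mathcal N$ be nearest to this solution in the supremum norm. It depends only on $b$ and on the particles initially outside the layer.

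By (B1)–(B3), the two sources differ by $O^*(\varepsilon^{1/2})$. Equation (A2) then gives $|\xi-\xi'|=O^*(\varepsilon^{1/2})$ on $[0,L^6]$. Applying (B3) and (C4) to (B6), we find w.o.p.

$$X=2m\varepsilon\big\{\mathbb G[1_{\mathcal L}Y^{\xi'}]+O(\varepsilon^{1/2}L^{C-B/2})\big\}.\tag{D1}$$

Both $X$ and this $\mathbb G$ term are always bounded by a power of $N$, so (D1) also holds in mean square.

Now condition on $b$, on which particles start in $\mathcal L$, and on the data of all the others. Then $\xi'$ is fixed, and the $N_{\mathcal L}$ layer particles are independent. Put $P=\int_{\mathcal L}F_b\,dz\ge c\varepsilon L^B$ and $\mu_i=\int_{\mathcal L}(Y^{\xi'})^iF_b\,dz$. The conditional second moment of $\mathbb G[1_{\mathcal L}Y^{\xi'}]$ equals

$$\frac{N_{\mathcal L}}{NP}\Big(\mu_2-\frac{\mu_1^2}P\Big)+\frac{(N_{\mathcal L}-NP)^2}{NP}\,\frac{\mu_1^2}P.$$

By (B2) and (B7), $|\mu_1|,\mu_2\le\varepsilon L^C$. Since $N_{\mathcal L}$ is binomial,

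$$\mathbb E\,\mathbb G[1_{\mathcal L}Y^{\xi'}]^2=\mathbb E\|1_{\mathcal L}Y^{\xi'}\|^2+O(\varepsilon L^{C-B}).\tag{D2}$$

## Appendix E: Statistics of the kicks

**Gaussian approximation.** We use Yurinskii's coupling [14]. A sum of independent centered vectors $U_j\in\mathbb R^d$ can be coupled to a Gaussian vector of the same covariance so that their distance exceeds $3\delta$ with probability at most $C\varrho(1+|\ln\varrho|/d)$. Here $\varrho=d\,\delta^{-3}\sum_j\mathbb E|U_j|^3$.

In the source defining $\xi'$, restore the layer particles. Then couple samples of $F_b$ to samples of $F$, with disagreement probability $O^*(\varepsilon)$ per particle. By Bernstein's inequality, each operation changes the source by $O^*(\varepsilon^{1/2})$.

Apply Yurinskii's coupling on a time grid of mesh $N^{-1/20}$, with $\delta=N^{-1/100}$. Then $\varrho=O^*(N^{1/8-1/2+3/100})$. Both the source and its Gaussian counterpart have time derivatives of bounded mean square. Chebyshev's inequality therefore bounds their oscillation between grid points by $\delta$, except with probability $O(N^{-c})$.

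Let $\xi^G$ solve the linear equation (B4) on $t\ge0$ with $\mathbb G[e_a(z_t^\xi)]$ replaced by independent stationary Gaussian processes of covariances $G_x+c_0$ and $G_y$. By (A2), $|\xi'-\xi^G|\le N^{-1/200}$ on $[0,L^6]$ except with probability $O(N^{-c})$. Both $\|Y^{\xi'}\|^2$ and $\mathcal V$ are always $O^*(\varepsilon)$. Hence (C3) gives

$$\mathbb E\|1_{\mathcal L}Y^{\xi'}\|^2=\mathbb E\,\mathcal V[\xi^G]+O(\varepsilon L^{C-B}).\tag{E1}$$

**Covariance.** Up to a negligible truncation at $L^6$, each component of the kick is the convolution of the source, restricted to $t\ge0$, with a kernel $J_a$. Its transform is $\hat J_a(\omega)=\hat\psi_a(-\omega)/D_a(\omega)$, where

$$|\hat\psi_x|=\frac{2\pi\omega^2}{m|\sinh(\pi\omega/2\lambda)|},\qquad|\hat\psi_y|=\frac{2\pi\omega^2}{m\cosh(\pi\omega/2\lambda)}.$$

The double zero of $\hat\psi_y$ cancels that of (A1). Thus $\hat J_y\in H^1$, $\hat J_x\in H^2$ and $\hat J_x(0)=0$.

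Extending the Gaussian source to negative times changes a kick at time $t$ by $O(1/t)$ in root mean square. Indeed, $\hat G_a$ is bounded and $\int_t^\infty J_a^2=O(t^{-2})$, while the constant part of the source is multiplied by $-\int_t^\infty J_x=O(t^{-3/2})$. The $\zeta$ term contributes a mean $O(Lt^{-3/2})$.

The stationary kicks have spectral densities $|\hat J_a|^2\hat G_a$. These have integrable derivatives, and their total mass is $\sigma^2$ of (4). Consequently, for $t,t'\in[t_c/3,2t_c]$ and any signs,

$$\mathbb E\kappa=O(Lt_c^{-3/2}),\qquad\mathrm{Var}\,\kappa=\sigma^2+O(1/t_c),\qquad|\mathrm{Cov}(\kappa(t),\kappa(t'))|\le\frac C{|t-t'|}.\tag{E2}$$

**Random walk.** Fix $(t_0,x_0,\varsigma_0)$. Reveal the kicks of (C1) one at a time, first forward and then backward. Each new time and sign is determined by the kicks already revealed. By induction, the conditional law of the next kick is therefore given by ordinary Gaussian regression.

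The times are separated by at least $\Theta/2$. By (E2), the covariance matrix differs from $\sigma^2$ times the identity by absolute row sums $O(\ln L/L)$. The regression weights thus have total absolute value $O(\ln L/L)$, and the conditional variances are $\sigma^2+O(1/L)$.

The normalized innovations are independent standard Gaussians. Let $R_k$ be the two-sided random walk that they generate. Summing the errors gives, in every fixed moment and uniformly for $|k|\le n_*$,

$$x_k=x_0+\sigma R_k+O\big(n_*L^{-1}(\ln L)^{3/2}+n_*Lt_c^{-3/2}\big)=x_0+\sigma R_k+o(1).\tag{E3}$$

Take $k\ne0$ and $0<u\le1$. Conditioning before the last kick bounds $\Pr(|x_k|\le u\sqrt{|k|})$ by $Cu\sqrt{|k|}$. Equation (E3) bounds it by $C(u+|k|^{-1/4})$. Together these give the bound $Cu^{1/3}$.

With $\vartheta=\sqrt{|k|}/|x_0|$, the eighth-moment norm of $\ln|x_k/x_0|$ is therefore at most $C(1+|\ln\vartheta|)$. For $\vartheta\le1$, the event $|x_k-x_0|>|x_0|/2$ has probability $O(\vartheta^{16})$. On its complement the logarithm is at most $2|x_k-x_0|/|x_0|$ in absolute value. Clipping only decreases this absolute value, so Hölder's inequality yields

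$$\Big(\mathbb E\ln^4\frac{[x_k]}{|x_0|}\Big)^{1/4}\le C\ln\Big(1+\frac{\sqrt{|k|}}{|x_0|}\Big).\tag{E4}$$

## Appendix F: Spectrum in the ordered phase

Write $t_k=t_0+k\theta(x_0)+u_k$. Then

$$u_0=0,\qquad u_{k+1}-u_k=-\lambda^{-1}\ln([x_k]/|x_0|),\qquad|u_k|\le C|k|\ln L.$$

Put $n=\tau/\Theta\to\infty$ and $x_0=\sigma\sqrt n\,y$. Note that $g_1(t)=\tau^{-1}\chi_1((t-t_c)/\tau)$, where $\chi_1\to(4/\lambda)\chi$ in Schwartz space.

Expand $Z$ in the $u_k$. The zeroth-order sum is $O(L^{-\infty})$ by Poisson summation, since $\hat g_1$ vanishes at every multiple of $2\pi/\theta(x_0)$. The first-order term is $\sum_ku_kg_1'(t_0+k\theta(x_0))$. By (E4) and the decay of $\chi_1$, its fourth-moment norm is at most $C\Theta^{-2}\ln(1+1/|y|)$. The remainder obeys the same bound with an extra factor $\ln L/\Theta$.

Now fix $y\ne0$. By (E3), $x_{\lfloor ns\rfloor}/(\sigma\sqrt n)$ converges in law to $y+\mathsf W_s$, where $\mathsf W$ is a two-sided Brownian motion. The bounds above (E4) allow us to truncate the logarithm and then remove the truncation. Passing to the limit in the Riemann sums and integrating by parts, we obtain

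$$\Theta^2Z\ \Rightarrow\ -\frac4{\lambda^2}\int ds\,\chi'(s)\int_0^s\ln\Big|1+\frac{\mathsf W_{s'}}y\Big|\,ds'=\frac4m\int\chi(s)\ln|y+\mathsf W_s|\,ds,$$

uniformly in $t_0,\varsigma_0$ and $\zeta$. The fourth-moment bound gives convergence of second moments. It also gives dominated convergence in $y$, because $\ln^2(1+1/|y|)$ is integrable.

The Fourier transform of $\ln|y|$ is $-\pi/|k|$ away from $k=0$, and $\int\chi=0$. Plancherel's theorem and $\mathbb Ee^{ik(\mathsf W_s-\mathsf W_{s'})}=e^{-k^2|s-s'|/2}$ give

$$\int dy\,\mathbb E\Big[\int\chi\ln|y+\mathsf W_s|\,ds\Big]^2=\int\frac{du}{2\pi}|\hat\chi(u)|^2\int\frac{dk}{2\pi}\frac{\pi^2}{k^4/4+u^2}=\frac{\pi^2}2\int\frac{|\hat\chi(u)|^2}{|u|^{3/2}}\frac{du}{2\pi}.$$

The sum over $\varsigma_0$ and the measure in (C2) supply the factor $2F_s\varepsilon\Theta\sigma\sqrt n$. Hence

$$\mathbb E\,\mathcal V[\xi^G]\sim\frac{16\pi^2F_s\sigma}{m^2}\,\frac\varepsilon{\Theta^{7/2}}\int\frac{|\hat g|^2}{|\omega|^{3/2}}\frac{d\omega}{2\pi}.\tag{F1}$$

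This is at least $c\varepsilon L^{-3}$. For sufficiently large $B$, the errors in (D1), (D2) and (E1) are therefore negligible. Equation (B5) becomes

$$\int|\hat g|^2S_N\,d\omega\sim\frac{64\pi^2F_s\sigma}{D_0^2\,\Theta^{7/2}}\int\frac{|\hat g|^2\,d\omega}{(N|\omega|)^{3/2}}.$$

Insert $\Theta=L/2\sqrt m$ and $\ln N\omega\sim L$. Approximating the indicator of $1\le|u|\le r$ from above and below by $|\hat\chi|^2$ proves Theorem 1(a). ∎

## Appendix G: One particle and the disordered phase

For (b), we have $\phi=O^*(\varepsilon)$ on $I$. The filtered value of $\cos(q_j-\phi)$ is thus $Y^\xi(z_j)+O^*(\varepsilon)$. By (B3) and (B7),

$$N^{-1}\sum_jY^\xi(z_j)^2=\|Y^\xi\|^2+O^*(\varepsilon^{3/2}).$$

Exchangeability, (C4) and (E1) show that the filtered power is asymptotic to (F1). This proves (b).

For (c), $b\le\varepsilon L$ w.o.p. and $z_t^0$ is free motion. Equation (B1) holds with $\Delta=\varepsilon$. Equation (B4) holds with $c_0=0$ and $G_x=G_y=\frac12e^{-Tt^2/2}$. Since $\beta/2<1$, the argument of Appendix A shows that $D_x=D_y$ has no zero in the closed upper half-plane. Also $\tilde K_a$ lies in every $H^s$, so the resolvent kernel decays faster than any power.

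The coupling of Appendix E now applies. On $[t_c/2,2t_c]$, the field $\xi$ agrees, up to $O(L^{-\infty})$ in fourth moment, with a stationary Gaussian process. Its components are independent, with covariance $C_\xi$ given by $\hat C_\xi=\hat G_x/|D_x|^2$. Since $M^2=\varepsilon^2|\xi|^2$, Wick's formula gives the covariance $4N^{-2}C_\xi^2$. Its transform at $\omega\to0$ is the constant in (c). ∎

## Appendix H: Kinetic theory

**Linearization.** Let $J$ be the action, $\Omega$ the orbital frequency, and $e_{a,k}$ the angular Fourier coefficients of $e_a$. Action integrals include all branches. The Lenard–Balescu equation [15,7] is

$$\partial_t\mathcal F=\frac{2\pi^2}N\partial_J\sum_{k,k'}k\int dJ'\,\Big|\sum_a\frac{e_{a,k}(J)e_{a,k'}^*(J')}{D_a(k\Omega)}\Big|^2\delta(k\Omega-k'\Omega')\,(k\partial_J-k'\partial_{J'})\mathcal F(J)\mathcal F(J').$$

Write $\mathcal F=F(1+\varphi)$ and label actions by their equilibrium energy $h$. As part of the kinetic model, $\varphi$ is continuous across the separatrix. Only perturbations that are equal on the two rotating branches couple to $M$.

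Put $\mu(h)=\overline{\cos q}-m$. A change $\mathsf b$ of the total field shifts the energy at fixed action by $-\mathsf b\,\overline{\cos q}$. The collision term annihilates a Boltzmann distribution in the shifted energy. Therefore

$$\partial_t\varphi=-N^{-1}\mathcal C(\varphi-\beta\mathsf b\mu),\qquad\delta M=(1-D_0)\mathsf b+\langle\mu\varphi\rangle,$$

where $(1-D_0)\mathsf b$ is the Vlasov response at fixed actions [16].

Define $\hat G_a[v]=4\pi^2\sum_{k\ne0}\int dJ\,Fv\,|e_{a,k}|^2\delta(\omega-k\Omega)$, so that $\hat G_a[1]=\hat G_a$. Symmetrizing the collision term gives the quadratic form of $\mathcal C$:

$$\mathcal E(\varphi)=\sum_a\int\frac{d\omega}{4\pi}\frac{\omega^2}{|D_a|^2}\big(\hat G_a\hat G_a[u^2]-\hat G_a[u]^2\big),\qquad u=\frac{d\varphi}{dh}.\tag{H1}$$

Mixed $xy$ terms cancel by parity. We take $\mathcal C$ to be the self-adjoint operator of the lower semicontinuous envelope of this form on Lipschitz functions. Then, for $s>0$,

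$$\Lambda(s):=s\langle\mu\,\mathcal C(s+\mathcal C)^{-1}\mu\rangle=\inf_\varphi\{\mathcal E(\varphi)+s\|\mu-\varphi\|^2\}.$$

For an external field $\mathsf b_{\rm ext}\propto e^{st/N}$, we have $\mathsf b=\delta M+\mathsf b_{\rm ext}$. The linear equations give

$$\delta M/\mathsf b_{\rm ext}=[D_0-\beta\Lambda(s)/s]^{-1}-1.$$

The fluctuation-dissipation theorem multiplies the imaginary part at $s=-iN\omega$ by $2T/N\omega$. With $\delta(M^2)=2m\,\delta M$, the spectrum is $\Sigma(N\omega)$, where

$$\Sigma(w)=\frac{8m^2\,\mathrm{Re}\,\Lambda(-iw)}{|D_0w-i\beta\Lambda(-iw)|^2}.\tag{H2}$$

**Coefficients at the separatrix.** Put $\ell(h)=\ln(32m/|h|)$, and let $\rho(h)$ be the equilibrium energy density. The usual expansions of elliptic integrals give

$$\rho\sim2F_s\ell/\lambda,\qquad\mu=-1-m+4/\ell+O(|h|),\qquad\mu'\sim4/(h\ell^2).$$

On rotating orbits, with $\omega=|k|\Omega$,

$$|e_{x,k}|=\frac{\Omega\,\omega}{m\sinh\omega d},\qquad|e_{y,k}|=\frac{\Omega\,\omega}{m\cosh\omega d},\tag{H3}$$

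where $d(h)>0$ tends to $\pi/2\lambda$ at the separatrix. On librating orbits these values are doubled, and occur only for even $k$ in $x$ and odd $k$ in $y$ (Eqs. (45) and (46) of [7]).

The first term of (H1) is $\int\Gamma(h)u^2dh$, where

$$\Gamma=\frac{\pi F}\Omega\sum_{\rm branches}\sum_{a,\,k\ne0}|e_{a,k}|^2\,\frac{\omega^2\hat G_a}{|D_a|^2}\Big|_{\omega=k\Omega}.$$

The last factor is bounded and continuous by Appendix A. The sums are Riemann sums for (4), so $\Gamma\to\Gamma_0=F_s\sigma^2$ from both sides of the separatrix.

For large $s$, define $\delta\to0$ by $s\rho(\delta)\delta^2=\Gamma_0$. Put $\ell=\ell(\delta)\sim\frac12\ln s$ and $\Lambda_*=16\Gamma_0/(\delta\ell^4)$. We claim that $\Lambda(s)\sim\frac{\pi^2}2\Lambda_*$.

**Upper bound.** Let $U$ be even, compactly supported and Lipschitz away from zero, with $U+\ln|y|$ constant on $|y|\le y_0$. Take $\varphi=\mu+4\ell^{-2}U(h/\delta)$ for $|h|\ge y_0\delta$, and interpolate linearly inside. Since $\mathcal E\le\int\Gamma u^2$, rescaling and the slow variation of $\ell(h)$ give

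$$\limsup\frac\Lambda{\Lambda_*}\le\int\big[(y^{-1}+U')^2+U^2\big]dy.$$

In Fourier space the minimum is $\int\frac{dk}{2\pi}\frac{\pi^2}{1+k^2}=\frac{\pi^2}2$. The allowed $U$ approximate the minimizer, by flattening $U+\ln|y|$ near zero and cutting off $U$ at infinity.

**Lower bound.** The form (H1) is an integral of $(u-u')^2$ over resonant pairs of orbits with a positive weight. We may therefore discard pairs.

Choose a smooth cutoff $0\le Q(h)\le1$, compactly supported away from the separatrix and the bottom of the well, and a finite set of harmonics. Let $\hat G_a^Q[\cdot]$ be the corresponding part of $\hat G_a[\cdot]$. Define $\Gamma_Q$ by using $\hat G_a^Q[1]$ in $\Gamma$. Its limit at $h=0$ can be made arbitrarily close to $\Gamma_0$.

For $V\in C_c^\infty(\mathbb R\setminus\{0\})$, put $j=4\Gamma_0\delta^{-1}\ell^{-2}V(h/\delta)$ and $v=j/\Gamma_Q$. Keep only pairs with one orbit in the support of $v$ and the other weighted by $Q$. The inequality $(u-u')^2\ge2v(u-u')-v^2$ gives

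$$\mathcal E\ge\int\Big(2ju-\frac{j^2}{\Gamma_Q}\Big)dh-2\sum_a\int\frac{d\omega}{4\pi}\frac{\omega^2}{|D_a|^2}\hat G_a[v]\,\hat G_a^Q[u].\tag{H4}$$

We estimate the last integral, which runs over a fixed compact set of nonzero frequencies.

- Since $d\Omega/dh\ne0$ on the support of $Q$, integration by parts bounds $\hat G_a^Q[u]$ in $H^{-1}$ by $C\|\varphi\|$. This is bounded for near-minimizers.
- Only $O(\ell)$ harmonics contribute to $\hat G_a[v]$. On the support of $v$, the Jacobian $|dh/d\Omega|$ is of order $\delta\ell^2$. It cancels the factor $1/\delta$ in $v$, and also the factor $1/\delta$ produced by differentiation. With (H3) and $|D_a|^{-2}\in H^1_{\rm loc}(\mathbb R\setminus\{0\})$, this bounds $\omega^2|D_a|^{-2}\hat G_a[v]$ in $H^1$ by $\ell^C$.

The last term of (H4) is therefore $O(\ell^C)=o(\Lambda_*)$. Next,

$$2\int ju\,dh+s\|\mu-\varphi\|^2\ge2\int j\mu'\,dh-\int\frac{j'^2}{s\rho}\,dh.$$

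Rescale, and let $Q$ and the harmonics exhaust all orbits. We obtain

$$\liminf\frac\Lambda{\Lambda_*}\ge\int\Big[\frac{2V}y-V^2-V'^2\Big]dy.$$

The Fourier maximum is again $\pi^2/2$. The maximizer is odd and lies in $H^1$, so by Hardy's inequality it is approximated by allowed $V$.

**Conclusion.** The two bounds prove

$$\Lambda(s)\sim8\sqrt2\,\pi^2F_s\sigma\lambda^{-1/2}\,s^{1/2}\big(\tfrac12\ln s\big)^{-7/2}.$$

By the spectral theorem, the functions $s\mapsto\Lambda(ws)/\Lambda(w)$ are analytic and locally uniformly bounded off the negative real axis. They converge to $s^{1/2}$ for $s>0$ as $w\to\infty$. Vitali's theorem gives $\Lambda(-iw)\sim e^{-i\pi/4}\Lambda(w)$. Equation (H2) then yields $\Sigma(w)\sim4\sqrt2\,m^2\Lambda(w)/(D_0w)^2$, which is (8). ∎
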